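\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\Fl}{\mathrm{Fl}}

\begin{document}

\title[Optimal bigness criteria for canonical surfaces]{Optimal bigness criteria for the cotangent bundle of canonical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
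\subjclass[2020]{Primary: 14J60, 14J29; Secondary: 14J17, 32Q45.}

\begin{abstract}
Let $Y$ be the minimal resolution and $\cX$ the orbifold of a canonical surface. Roulleau and Rousseau proved that $\Omega_Y$ is big when $s_2(Y)+\lambda s_2(\cX)>0$ with $\lambda=1$. We find the best value of $\lambda$ for every irregularity $q$: it is $16/11$ if $q\le 1$, it is $2$ if $q=2$, and it is infinite if $q\ge 3$. For $q\ge2$ our criterion goes beyond that of Asega, De Oliveira and Weiss. With no assumption on $q$, we show that their criterion is sharp for every singularity type $A_k$.
\end{abstract}

\maketitle

\section{Introduction}

The cotangent bundle of a smooth complex projective surface $Y$ is \emph{big} if $h^0(Y,S^m\Omega_Y)$ grows like $m^3$. By Bogomolov \cite{Bog}, this happens when $Y$ is of general type and the second Segre number $s_2(Y)=c_1^2(Y)-c_2(Y)$ is positive. Bogomolov and De Oliveira \cite{BO} noticed that $(-2)$-curves can compensate for a negative $s_2$. In this article we determine how much they compensate for.

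Let $X$ be a \emph{canonical surface}, that is, a projective surface with ample canonical divisor and at worst $ADE$ singularities. Throughout, $Y\to X$ is its minimal resolution, $\cX$ is the associated orbifold, $q=h^0(Y,\Omega_Y)$ is the irregularity, and $\mu$ is the number of exceptional curves of $Y\to X$.

Roulleau and Rousseau \cite[Theorem 1]{RR} proved that $\Omega_Y$ is big if $s_2(Y)+s_2(\cX)>0$. This was improved for nodes by Bruin, Thomas and V\'arilly-Alvarado \cite{BTV}, and for $A_2$ singularities by De Oliveira and Weiss \cite{DW}. The strongest criterion of this kind is due to Asega, De Oliveira and Weiss \cite{ADW}: $\Omega_Y$ is big if
\begin{equation}\label{QS}
s_2(Y)+6\sum_{x\in \operatorname{Sing}X}h^1_\Omega(x)>0,
\end{equation}
where $h^1_\Omega(x)\,m^3$ is the leading term of $h^1(S^m\Omega_Y)$ on a neighbourhood of the fibre over $x$. For $A_k$ singularities this invariant is computed in \cite{ADW} and by Bruin, Ilten and Xu \cite{BIX}. The result can be written as $6h^1_\Omega(A_k)=h_k$, where
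\begin{equation}\label{hk}
h_k:=k-\sum_{j=2}^{k+1}\frac{4}{j^2(j+1)^2},\qquad h_1=\frac89,\quad h_2=\frac{67}{36}.
\end{equation}

These criteria use only the local part of $h^1(Y,S^m\Omega_Y)$, and one may hope to do better with the global part (see \cite[Section 2]{BTV}). It turns out that the answer depends on the irregularity. Our main result is the optimal form of the theorem of Roulleau and Rousseau.

\begin{thm}\label{main}
Fix an integer $q\ge 0$ and a real number $\lambda\ge0$. The implication
$$s_2(Y)+\lambda\, s_2(\cX)>0\quad\Longrightarrow\quad \Omega_Y\text{ is big}$$
holds for all canonical surfaces of irregularity $q$ if and only if $\lambda\le\lambda_q$, where
$$\lambda_0=\lambda_1=\frac{16}{11},\qquad \lambda_2=2,\qquad \lambda_q=+\infty\ \text{ for } q\ge3 .$$
\end{thm}

Both directions follow from more precise statements. The first one gives sufficient conditions.

\begin{thm}\label{crit}
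Let $X$ be a canonical surface. Then $\Omega_Y$ is big in each of the following cases:
\begin{enumerate}
\item $s_2(Y)+\frac89\,\mu>0$;
\item $q\ge 2$ and $s_2(Y)+\mu>0$;
\item $q\ge 3$ and $(s_2(Y),\mu)\neq(0,0)$.
\end{enumerate}
\end{thm}

Part (1) comes from a uniform lower bound for the local terms in \eqref{QS}, and for $A_k$ singularities it is contained in \cite{ADW,BIX}. Parts (2) and (3) do not follow from \eqref{QS}, since $h_k<k$; see Example \ref{ex}. The inequality in (2) says that $K_X^2$ exceeds the topological Euler number of $X$. It is thus Bogomolov's condition, read on the singular surface.

The second statement provides surfaces at the threshold.

\begin{thm}\label{sharp}
Let $k\ge1$. Each of the following conditions is satisfied by canonical surfaces with $\ell>0$ singular points for which $\Omega_Y$ is \emph{not} big:
\begin{enumerate}
\item $q=1$, all singularities are $A_k$, and $s_2(Y)+h_k\,\ell=0$;
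\item $q=0$, all singularities are $A_k$, $\ell$ is arbitrarily large, and $s_2(Y)+h_k\,\ell$ is a constant depending only on $k$;
\item $q=2$, all singularities are nodes, and $s_2(Y)+\ell=0$.
\end{enumerate}
\end{thm}

In particular, for no $k$ can the contribution of an $A_k$ singularity in \eqref{QS} be increased, even for regular surfaces.

The theorem of \cite{RR} also asserts that $Y$ contains finitely many rational or elliptic curves. Such finiteness has recently been announced for all surfaces of general type \cite{Ent}. We complement the results above with an explicit degree bound, which holds in the larger range of Theorem \ref{crit}(2) whatever the irregularity. By Theorem \ref{sharp}, this range contains surfaces whose cotangent bundle is not big.

\begin{thm}\label{curves}
Let $X$ be a canonical surface with $s_2(Y)+\mu>0$, for instance with $s_2(Y)+2s_2(\cX)>0$. Every irreducible curve $C\subset Y$ of geometric genus $g$ satisfies
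$$K_Y\cdot C\le \frac{2K_Y^2}{s_2(Y)+\mu}\,\bigl(K_Y^2+\max(2g-2,0)\bigr).$$
\end{thm}

Section \ref{basics} collects the basic tools. Theorem \ref{crit} is proved in Section \ref{seccrit}, and Theorems \ref{sharp} and \ref{main} in Section \ref{secsharp}. Section \ref{appl} contains an application to covers of abelian surfaces and the proof of Theorem \ref{curves}.

\section{Segre numbers and bigness basics}\label{basics}

We write $\nu:Y\to X$ for the resolution and $E=E_1+\dots+E_\mu$ for its reduced exceptional divisor. A divisor class and its pull-backs are denoted by the same letter.

\subsection{Segre numbers}
Let $\mu_x$ be the number of exceptional curves over a singular point $x$, and $G_x$ its local fundamental group. By \cite[Section 2.2]{RR},
$$s_2(\cX)=s_2(Y)+\sum_x\Bigl(\mu_x+1-\frac1{|G_x|}\Bigr).$$
Each term of the sum is at most $\frac32\mu_x$, with equality for a node. Hence for $\lambda\ge 0$
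\begin{equation}\label{compare}
s_2(Y)+\lambda s_2(\cX)\le(1+\lambda)\bigl(s_2(Y)+c(\lambda)\mu\bigr),\qquad c(\lambda):=\frac{3\lambda}{2+2\lambda},
\end{equation}
with equality if $X$ is nodal. The function $c$ is strictly increasing, $c(\frac{16}{11})=\frac89$ and $c(2)=1$.

\subsection{The bundle of tangent directions}
Let $\pi:\mathbf P\to Y$ be the bundle of lines in $T_Y$ and $\xi$ the tautological class, so that $\pi_*\cO(m\xi)=S^m\Omega_Y$ and $\xi^3=s_2(Y)$. The bundle $\Omega_Y$ is big if and only if $\xi$ is big. This property is a birational invariant of smooth surfaces.

The tangent directions of $E_i$ form a curve $\tilde E_i\subset\mathbf P$. These curves are pairwise disjoint, because the $E_i$ meet transversally. The normal bundle of $\tilde E_i$ is an extension of $N_{E_i}$ by $\operatorname{Hom}(T_{E_i},N_{E_i})$. Therefore
\begin{equation}\label{lift}
\xi\cdot\tilde E_i=-2,\qquad \deg N_{\tilde E_i/\mathbf P}=-6 .
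\end{equation}

\subsection{Bigness on fibres}
The following standard remark holds for any smooth projective surface $Y$.

\begin{lem}\label{fibres}
Let $\mathbf P'\to\mathbf P$ be a birational morphism from a smooth projective threefold, $\varphi:\mathbf P'\to T$ a surjective morphism, and $A$ an ample divisor on $T$ such that $\xi-\varphi^*A$ is effective. If $\xi$ is big on the components of a general fibre of $\varphi$, then $\xi$ is big.
\end{lem}

\begin{proof}
The class $\xi$ is $\varphi$-big, so $\xi+n\varphi^*A$ is big for $n\gg0$. Adding $n(\xi-\varphi^*A)$ shows that $(n+1)\xi$ is big.
\end{proof}

\section{Proof of Theorem \ref{crit}}\label{seccrit}

\subsection{Arbitrary irregularity}
We begin as in \cite{BTV,ADW}. For $m\ge3$, Serre duality and the orbifold version of Bogomolov's vanishing theorem give $H^2(\cX,S^m\Omega_\cX)=0$ \cite[Section 2.4]{RR}. The sheaf $\nu_*S^m\Omega_Y$ differs from its reflexive hull at finitely many points, so its $H^2$ vanishes too. The Leray spectral sequence and Riemann--Roch then yield
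\begin{equation}\label{leray}
h^0(Y,S^m\Omega_Y)\ge \frac{s_2(Y)}6\,m^3+h^0(X,R^1\nu_*S^m\Omega_Y)+O(m^2).
\end{equation}

Let $I$ be the ideal of $\bigcup\tilde E_i$ in $\mathbf P$, let $n=\lfloor 2m/3\rfloor$, and put $Q=\pi_*(\cO(m\xi)\otimes\cO/I^n)$. Near a smooth point of $E=\{y=0\}$ we have $I=(y,p)$ with $p=dy/dx$, and $Q$ is generated by $1,p,\dots,p^{n-1}$. So $S^m\Omega_Y\to Q$ is onto outside a finite set. The functor $R^1\nu_*$ is right exact and kills sheaves with finite support, hence $R^1\nu_*S^m\Omega_Y\to R^1\nu_*Q$ is onto. Filtering by the powers of $I$ and using \eqref{lift}, we get
$$h^1(Q)\ge-\chi(Q)=\mu\sum_{j=0}^{n-1}(j+1)(2m-1-3j)=\frac{4\mu}{27}\,m^3+O(m^2).$$
Thus \eqref{leray} gives $h^0(Y,S^m\Omega_Y)\ge\frac16\bigl(s_2(Y)+\frac89\mu\bigr)m^3+O(m^2)$, which proves (1).

\subsection{Irregularity at least two}
Let $q\ge 2$. Suppose first that the Albanese image is a curve. Then $Y$ is fibred over a curve $T$ of genus at least $2$, and a general fibre $F$ has genus at least $2$. The bundle $\Omega_Y|_F$ is an extension of $K_F$ by $\cO_F$, so it is nef of positive degree, and $\xi$ is big on $\pi^{-1}(F)$. Lemma \ref{fibres} with $A=K_T$ shows that $\Omega_Y$ is big. In the proofs of (2) and (3) we may therefore assume that the Albanese map is generically finite.

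Let $Z$ be the divisorial part of the zero scheme of a general $1$-form $\omega$. It is supported on the locus where the $1$-forms do not generate $\Omega_Y$. Hence it does not depend on the general form $\omega$, and all $1$-forms vanish on it. So $Z$ and $E$ are contracted by the Albanese map, and the intersection form is negative definite on the components of $Z+E$. We claim that
\begin{equation}\label{ZE}
Z\cdot E\le-2Z^2 .
\end{equation}
Indeed, let $E_+$ be the sum of the curves $E_i$ with $Z\cdot E_i\ge1$. Then $Z\cdot E\le Z\cdot E_+$ and $E_+^2\ge-2Z\cdot E_+$. Therefore $0\ge(2Z+E_+)^2\ge4Z^2+2Z\cdot E_+$, which gives \eqref{ZE}.

The form $\omega$ defines a section of $\xi-Z$. Its zero divisor is irreducible and maps isomorphically to $Y$ outside a finite subset of $Y$. Near $E_i$ we can write $\omega=du$ with $u$ constant on $E_i$, so the foliation defined by $\omega$ is tangent to $E_i$. Hence this divisor contains $\tilde E_i$, with multiplicity one.

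Blow up the curves $\tilde E_i$ and let $\cE=\sum\cE_i$ be the exceptional divisor. The strict transform of our divisor is a surface
$$\Sigma_\omega\sim\xi-Z-\cE .$$
Consider the class $D=\xi+\frac12Z-\frac12\cE$. For classes $L,L'$ coming from $\mathbf P$ we have $L\cdot L'\cdot\cE_i=0$ and $L\cdot\cE_i^2=-L\cdot\tilde E_i$, while $\cE_i^3=6$ by \eqref{lift}. With $z_i=Z\cdot E_i$, we find
\begin{align*}
D^2\cdot\Sigma_\omega&=\Bigl(\xi+\frac Z2\Bigr)^2(\xi-Z)+\sum_{i=1}^\mu\Bigl(\frac{2+z_i}4+2-\frac{z_i}2-\frac64\Bigr)\\
&=s_2(Y)+\mu-\frac{3Z^2+Z\cdot E}4 .
\end{align*}
By \eqref{ZE} this is at least $s_2(Y)+\mu$, which is positive by assumption.

Let $\omega'$ be a second general $1$-form. Then $\Sigma_{\omega'}\ne\Sigma_\omega$, and
$$D\sim_\bQ\Sigma_{\omega'}+\tfrac32Z+\tfrac12\cE,\qquad \tfrac32\xi-D\sim_\bQ\tfrac12\Sigma_{\omega'}+\cE .$$
The first relation shows that $D|_{\Sigma_\omega}$ is effective. Its square is positive, so it is big. The second relation then shows that $\xi|_{\Sigma_\omega}$ is big. Lemma \ref{fibres}, applied to a resolution of the pencil spanned by $\Sigma_\omega$ and $\Sigma_{\omega'}$, proves (2).

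\subsection{Irregularity at least three}
Here we use the Gauss map, as is classical for subvarieties of abelian varieties (compare \cite{Deb}). Choose a subspace $V\subset H^0(Y,\Omega_Y)$ of dimension $3$ which generates $\Omega_Y$ generically. Let $Y'\to Y$ resolve the map $\rho:Y\dashrightarrow\bP(V)$ sending a point to the line of forms that vanish there. This map is not constant. We have $K_{Y'}=M+R$, where $M=\rho^*\cO(1)$ and $R$ is the divisor of common zeros of $\Lambda^2V$.

Suppose that $M\cdot R=0$. Then $M^2=M\cdot K_{Y'}>0$, since $K_{Y'}$ is big. On $Y'$ we can write $K_Y=M+R_1$ with $0\le R_1\le R$. Then $M\cdot R_1=0$ and $R_1^2=K_Y\cdot R_1\ge0$, so $R_1=0$ by the Hodge index theorem. Thus $V$ generates $\Omega_Y$ everywhere. It follows that $Y$ contains no rational curve and that $\xi$ is pulled back from a plane. So $\mu=s_2(Y)=0$, which is excluded.

Therefore $M\cdot R>0$. Let $\mathbf P$ and $\xi$ now refer to $Y'$, and consider the dominant map $\varphi:\mathbf P\dashrightarrow\bP(V^*)$ defined by $V$. For general $v$, the closure $\Gamma$ of $\varphi^{-1}(v)$ maps onto the curve $\rho^{-1}(v^\perp)\in|M|$, so it contains a point over $R$. Along $R$ the map $T_{Y'}\to V^*$ has rank at most one. The values of $\varphi$ over $R$ thus form a set of dimension at most one, which does not contain $v$. So $\Gamma$ meets the base locus of $\varphi$.

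A form $\omega\in V$ with $\omega(v)\ne0$ gives a section of $\xi$ which has a zero on $\Gamma$ and vanishes on no component of $\Gamma$. Hence $\xi\cdot\Gamma>0$. The components of a general fibre are numerically equivalent, so Lemma \ref{fibres} applies. This proves (3). \qed

\section{Proof of Theorems \ref{sharp} and \ref{main}}\label{secsharp}

For $q\le1$ we restrict symmetric differentials to the fibres of a fibration. This reduces the problem to showing that an explicit $\bQ$-divisor of square zero on a surface is nef.

\subsection{Symmetric differentials along a fibration}\label{local}
Let $X\to B$ be a fibration of genus $g\ge2$ over a smooth curve, whose singular fibres are irreducible with one node. Near such a node $X$ has equation $xy=\tau^{k+1}$, where $\tau$ is a coordinate on $B$ and $k\ge0$ depends on the fibre. Let $f:Y\to B$ be the induced map and $K_f=K_Y-f^*K_B$. The number of critical points of $f$ is $\delta_f=\sum(k+1)$, summed over the singular fibres.

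Let $\Sigma\to Y$ be the blow-up of these critical points. A singular fibre of $\Sigma\to B$ is a cycle of curves $\Theta_0,\Theta_1,\dots,\Theta_{2k+2}=\Theta_0$, where $\Theta_0$ is the normalization of the fibre of $X$. The multiplicity $n_j$ of $\Theta_j$ is $1$ for even $j$ and $2$ for odd $j$. We number the curves so that, over a neighbourhood of the node,
\begin{equation}\label{ord}
\operatorname{ord}_{\Theta_j}(x^u\tau^w)=n_j\Bigl(\frac{uj}2+w\Bigr).
\end{equation}
Put $j'=\min(j,2k+2-j)$. Summing over all singular fibres and over $0<j<2k+2$, we define
$$P=K_f-\sum n_j\,\frac{j'}{j'+1}\,\Theta_j,\qquad \zeta=K_f-\sum n_j\,\frac{j'}2\,\Theta_j .$$

For a divisor $D=\sum n_jc_j\Theta_j$ in one fibre, with $c_0=c_{2k+2}=0$, one has
$$D\cdot\Theta_j=n_{j+1}(c_{j-1}-2c_j+c_{j+1}),\qquad D^2=-2\sum_{j=0}^{2k+1}(c_{j+1}-c_j)^2,$$
the indices being read cyclically. With $h_0=0$, this gives
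\begin{equation}\label{squares}
\zeta^2=K_f^2-\delta_f,\qquad P^2=K_f^2-\delta_f+\sum h_k .
\end{equation}
The sequence $j'/(j'+1)$ is concave and $P\cdot\Theta_0=2g-4$. So $P$ has nonnegative degree on every vertical curve, and in each singular fibre
\begin{equation}\label{vertical}
\sum_{j=1}^{2k+1}n_j\,P\cdot\Theta_j=2 .
\end{equation}

\begin{prop}\label{reduction}
If $B$ has genus at most one and $P$ is not big, then $\Omega_Y$ is not big.
\end{prop}

\begin{proof}
Since $df$ has isolated zeros, there is an exact sequence
$$0\to S^{m-1}\Omega_Y\otimes f^*K_B\to S^m\Omega_Y\to\cO_Y(mK_f).$$
We claim that the image of a global section of $S^m\Omega_Y$ lies in $H^0(\Sigma,\lfloor mP\rfloor)$. Since $-K_B$ is effective, it will follow that
$$h^0(S^m\Omega_Y)\le h^0(S^{m-1}\Omega_Y)+o(m^2),$$
hence that $h^0(S^m\Omega_Y)=o(m^3)$.

The claim is local over a node, and we use the torus action on $xy=\tau^{k+1}$ as in \cite{BIX}. A regular symmetric differential on the resolution is a series of regular eigenvectors
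$$x^u\tau^w\,Q\Bigl(\frac{dx}x,\frac{d\tau}\tau\Bigr),$$
with $Q$ a nonzero binary form of degree $m$. For $0\le i\le k+1$, the functions $\tau$ and $x/\tau^i$ are coordinates at a general point of $\Theta_{2i}$. Regularity there forces $\frac{dx}x-i\frac{d\tau}\tau$ to divide $Q$ at least $m-ui-w$ times. These linear forms are pairwise non-proportional. Hence, for $j\le k+1$,
$$\sum_{i=0}^j(m-ui-w)\le m,\qquad\text{that is,}\qquad \frac{uj}2+w\ge\frac{mj}{j+1}.$$
The image of the eigenvector is a constant multiple of $x^u\tau^w(dx/x)^m$, and $dx/x$ generates $K_f$. By \eqref{ord}, the image has the required order along $\Theta_j$ for $j\le k+1$. Exchanging $x$ and $y$ gives the other values of $j$.
\end{proof}

\subsection{A family of surfaces with $A_k$ singularities}\label{family}
Fix $k\ge1$. Choose an integer $d\ge33$, large in terms of $k$. Then choose an integer $a$, large and divisible enough in terms of $k$ and $d$, and put
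$$\ell=\frac{6a(d-1)}{h_k}.$$
Note that $h_k\ge\frac89k$ by \eqref{hk}. Let $W$ be the space of forms of bidegree $(a,d)$ on $\bP^1\times\bP^2$, and $V$ the space of forms of degree $d$ on $\bP^2$. We view $\Phi\in W$ as a family of forms $\Phi_t\in V$, $t\in\bP^1$.

General points $p_1,\dots,p_\ell$ of $\bP^1\times\bP^2$ have the following property:
\begin{itemize}
\item[$(*)$] the $(k+1)$-jets at $p_1,\dots,p_\ell$ of a form of bidegree $(a-1,d)$ can be prescribed arbitrarily.
\end{itemize}
To see this, let $N=k+2$, $b=\lfloor\frac{a-1}N\rfloor-1$ and $r=\lfloor\frac dN\rfloor-1$. The space of forms of bidegree $(b,r)$ has dimension asymptotic to $ad^2/(2N^3)$, which exceeds $\ell$. So it contains forms $G_i$ vanishing at all the points except $p_i$. The products of the $G_i^N$ with forms of the complementary bidegree, which is at least $(N,N)$, give $(*)$.

Consider unordered sets $\sigma=\{\sigma_1,\dots,\sigma_\ell\}$, where $\sigma_i$ is the $k$-jet of a local section of $\bP^1\times\bP^2\to\bP^1$ through a point $p_i=(t_i,x_i)$. Those for which the $t_i$ are distinct and $(*)$ holds form a smooth irreducible variety $U$. Let $W_\sigma\subset W$ be the space of forms which, together with their first derivatives along $\bP^2$, vanish on each $\sigma_i$ modulo $(t-t_i)^{k+1}$. By $(*)$, the spaces $W_\sigma$ form a vector bundle over $U$.

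Let $l_t$ be the linear form on $\bP^1$ vanishing at $t$. Adding to a form $\Phi$ a product $l_tG$, with $G$ of bidegree $(a-1,d)$, does not change $\Phi_t$. So $(*)$ also gives:
\begin{itemize}
\item[(a)] for $t\notin\{t_1,\dots,t_\ell\}$, the map $W_\sigma\to V$, $\Phi\mapsto\Phi_t$, is onto;
\item[(b)] for $t=t_i$, its image consists of all forms singular at $x_i$.
\end{itemize}

Let $\Phi\in W_\sigma$ be general and $X=\{\Phi=0\}$. Plane curves that are neither smooth nor irreducible with one node form a set of codimension two. By (a) and (b), no fibre of $X\to\bP^1$ belongs to this set. By Bertini's theorem, $X$ is smooth outside the $p_i$. At $p_i$, the Morse lemma with parameters gives $\Phi=xy-\Delta(\tau)$, and the definition of $W_\sigma$ says that $\Delta\equiv0$ and $\sigma_i\equiv(0,0)$ modulo $\tau^{k+1}$. By $(*)$ the order of $\Delta$ is exactly $k+1$. So $X$ has exactly $\ell$ singular points, all of type $A_k$.

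Let $\cS$ be the set of pairs $(\sigma,[\Phi])$ with these properties. It is open in a projective bundle over $U$. We call the fibres over the $t_i$ \emph{special}. The monodromy permutes them transitively, because the cover of $\cS$ obtained by ordering the $\sigma_i$ is irreducible.

Let $F$ and $H$ be the hyperplane classes of $\bP^1$ and $\bP^2$. On $X$ we have $F\cdot H=d$, $H^2=a$ and $K_f=aF+(d-3)H$. Hence $K_f^2=3a(d-1)(d-3)$. The discriminant of plane curves has degree $3(d-1)^2$, so $\delta_f=3a(d-1)^2$. By \eqref{squares} and the choice of $\ell$,
\begin{equation}\label{numbers}
\zeta^2=-6a(d-1),\quad P^2=0,\quad P\cdot F=d(d-3),\quad P\cdot H=a(2d-3).
\end{equation}

\subsection{Nefness}
The next proposition is the main point of the construction. Its proof uses vector fields with small poles on a universal family, as in \cite{Voi,Siu}, to bound the self-intersection of a curve from below, as in \cite{EL,Xu}. An integrality argument in the manner of Steffens \cite{Ste} then makes the estimate exact.

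\begin{prop}\label{nef}
For a very general point of $\cS$, the divisor $P$ is nef.
\end{prop}

\begin{proof}
Along its singular locus, the universal surface over $\cS$ is locally the product of an $A_k$ singularity with a smooth variety. We blow up the singular locus repeatedly, and then the critical locus of the map to $\cS\times\bP^1$. This gives a smooth family $\Sigma_\cS\to\cS$ whose fibres are the surfaces $\Sigma$.

It suffices to prove that $P\cdot C\ge0$ for every prime divisor $C$ on the generic fibre, which is a surface over the field $\bC(\cS)$. We know this for vertical curves, so we assume $F\cdot C>0$. Let $\cC\subset\Sigma_\cS$ be the closure of $C$.

\smallskip
\emph{Step 1: tangent lines to the fibres.}
Let $\Fl$ be the variety of pairs $(x,\Lambda)$, with $\Lambda\subset\bP^2$ a line and $x\in\Lambda$. Its Picard group is generated by $H$ and by the hyperplane class $H^\vee$ of the dual plane. Put
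$$\cI=\{(t,[g],x,\Lambda)\in\bP^1\times\bP(V)\times\Fl\ :\ g|_\Lambda\text{ vanishes twice at }x\}.$$
This is a projective bundle over $\bP^1\times\Fl$. Let $\cB\subset\cI$ be the subbundle of codimension two where $g$ is singular at $x$ and $g|_\Lambda$ vanishes three times at $x$.

The tangent line to a fibre of $X$ is given by the partial derivatives of $\Phi$ along $\bP^2$, which are sections of $K_f+2H$. At the node of a fibre they generate the ideal $(x,y)$. On $\Sigma$ this ideal becomes invertible, of order $n_jj'/2$ along $\Theta_j$. We therefore obtain a morphism
$$\psi:\Sigma_\cS\to\cI,\qquad\text{with}\qquad H^\vee=\zeta+2H\ \text{ on }\Sigma .$$
In a special fibre, $\psi$ maps $\Theta_{k+1}$ onto the pencil of lines through the node. It contracts the other curves $\Theta_j$, $0<j<2k+2$, to the two points of $\cB$ given by the tangents to the branches.

The divisor $P-\zeta$ is supported on the special fibres, so $(P-\zeta)^2\le0$. With \eqref{numbers} this gives $P\cdot\zeta\ge\frac12\zeta^2$, hence
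\begin{equation}\label{dual}
P\cdot H^\vee\ge-3a(d-1)+2a(2d-3)=a(d-3)>0 .
\end{equation}

Let $\Sigma^\circ\subset\Sigma_\cS$ be the complement of the special fibres. It consists of the tuples $(\sigma,[\Phi],t,x,\Lambda)$ with $t\ne t_i$ for all $i$ and $(t,[\Phi_t],x,\Lambda)\in\cI$. By (a), it is open in a projective bundle over an open subset of $U\times\bP^1\times\Fl$. Again by (a), the map $\psi|_{\Sigma^\circ}$ is smooth. Its nonempty fibres are irreducible, being open in affine bundles over open subsets of $U$.

\smallskip
\emph{Step 2: divisibility.}
By this description of $\Sigma^\circ$, the Picard group of the generic fibre of $\Sigma_\cS\to\cS$ is generated by $F$, $H$, $H^\vee$ and the prime divisors contained in the union of the special fibres. By transitivity of the monodromy, the degree of $P$ on such a prime divisor is $\ell$ times one of finitely many rational numbers depending only on $k$ and $d$. The same is true of $(P-\zeta)\cdot\zeta$. So, by \eqref{numbers}, the degree of $P$ on each generator other than $F$ is $a$ times one of finitely many rational numbers depending only on $k$ and $d$. Since $a$ is divisible enough,
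\begin{equation}\label{div}
P\cdot C\ \text{ is an integer multiple of }\ P\cdot F=d(d-3).
\end{equation}

\smallskip
\emph{Step 3: vector fields.}
Take coordinates at $p_i$ in which $\Phi=xy-\tau^{k+1}$. A tangent vector to $\cS$ consists of a form $\dot\Phi$, taken modulo $\Phi$, and of variations $(\dot t_i,\dot x(\tau),\dot y(\tau))$ of the jets. They must satisfy, along $\sigma_i$ and modulo $\tau^{k+1}$,
$$\dot\Phi\equiv(k+1)\,\dot t_i\,\tau^k,\qquad \partial_x\dot\Phi\equiv-\dot y,\qquad\partial_y\dot\Phi\equiv-\dot x .$$
Thus the tangent space of $\cS$ is the space of forms $\dot\Phi$, modulo $\Phi$, which vanish on every $\sigma_i$ modulo $\tau^k$.

The forms $G$ of bidegree $(a-1,d)$ with the same vanishing form a vector bundle on $\cS$, by $(*)$. Over an affine open subset of $\cS$, choose a representative $\Phi$ and a section $G$ of this bundle. At the point $(\sigma,[\Phi],t)$, set
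$$\dot\Phi=l_t\,G,\qquad \dot t=0 .$$
As $l_t$ is linear in $t$, this defines a vector field on an open subset of $\cS\times\bP^1$ with values in $\cO(F)$. It is tangent to the fibres of the map $(\sigma,[\Phi],t)\mapsto(t,[\Phi_t])$. Its local flows therefore lift to automorphisms of the family of plane curves, acting trivially on $\bP^2$. They preserve the centres of the blow-ups above, so they lift to $\Sigma_\cS$. We obtain a regular vector field $\theta_G$ with values in $\cO(F)$ on the part of $\Sigma_\cS$ over the chosen open set.

If $t\ne t_i$ for all $i$, every tangent vector $\dot\Phi$ with $\dot\Phi_t=0$ has the form $l_tG$. Hence on $\Sigma^\circ$ the fields $\theta_G$ span the kernel of $d\psi$.

Suppose that some $\theta_G$ is not tangent to $\cC$. Differentiating local equations of $\cC$ gives a nonzero section of $\cO_C(C+F)$, so $C^2\ge-F\cdot C$. On the other hand $P^2=F^2=0$, and the Hodge index theorem gives
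$$C^2\le\frac{2\,(P\cdot C)(F\cdot C)}{P\cdot F}.$$
It follows that $P\cdot C\ge-\frac12\,P\cdot F$. By \eqref{div}, $P\cdot C\ge0$.

\smallskip
\emph{Step 4: divisors coming from $\cI$.}
Suppose now that all the $\theta_G$ are tangent to $\cC$. Then the closure of $\psi(\cC)$ is a prime divisor $\cD\subset\cI$. Since $\psi|_{\Sigma^\circ}$ is smooth with irreducible fibres, $\psi^*\cD=\cC$ on $\Sigma^\circ$. Since $F\cdot C>0$, the curve $g$ is smooth at a general point of $\cD$. Write
$$\cD\sim\beta F+\gamma\eta+\alpha H+\alpha'H^\vee,$$
where $\eta$ is the hyperplane class of $\bP(V)$. On $\Sigma$ we have $\eta=aF$.

We intersect $\cD$ with curves that it does not contain. The factor $\bP^1$ gives $\beta\ge0$, and lines in the fibres of $\cI\to\bP^1\times\Fl$ give $\gamma\ge0$. Letting $\Lambda$ turn around the node of a general singular curve gives $\alpha'\ge0$. Finally, at a general point of $\cI$, write $g=l^2g_1+\Lambda g_2$, where $l$ is a linear form vanishing at $x$ and $\Lambda$ also denotes an equation of the line. Replacing $l$ by $l+sl'$, with $s\in\bP^1$, produces a curve through that point of degrees $0,2,1,0$ with respect to $F,\eta,H,H^\vee$. So $\alpha\ge-2\gamma$. From \eqref{numbers} and \eqref{dual} we get
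\begin{equation}\label{pull}
P\cdot\psi^*\cD\ge\gamma a\,d(d-3)-2\gamma a(2d-3)=\gamma a(d-1)(d-6).
\end{equation}

It remains to bound the part of $\psi^*\cD$ in the special fibres. By (b), the images of the curves $\Theta_0$ and $\Theta_{k+1}$ sweep out two divisors of $\cI$ along which $g$ is singular. Neither of them is $\cD$, so these curves do not occur in $\psi^*\cD$.

Also by (b), the other curves $\Theta_j$ map to the generic point of $\cB$. The multiplicity of $\cD$ there is at most $\gamma$, as one sees on a general fibre of $\cI\to\bP^1\times\Fl$. By symmetry we may assume $j\le k$. Near a node, the universal plane curve has equation $xy=\Delta$, where $\Delta$ is an equation of the discriminant. As coordinates on $\cI$ we take $x$, $p=y/x$, and functions on $\bP^1\times\bP(V)$; the latter are constant on $\Theta_j$. In these coordinates $\cB=\{x=p=0\}$.

On $\Sigma$, the functions $x$ and $p$ are independent monomials. Their orders along $\Theta_j$ are $n_jj/2$ and $n_j(k+1-j)$, both at most $2k$. The order of $\psi^*\cD$ along $\Theta_j$ is the least order of a monomial in $x,p$ occurring in the equation of $\cD$, so it is at most $2k\gamma$. By \eqref{vertical} and $h_k\ge\frac89k$,
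$$P\cdot(\psi^*\cD-C)\le4k\gamma\ell\le27\,\gamma a(d-1).$$
Together with \eqref{pull}, this gives $P\cdot C\ge\gamma a(d-1)(d-33)\ge0$.
\end{proof}

\subsection{Irregularity zero and one}
Let $X$ be a very general member of the family. Its canonical class $(a-2)F+(d-3)H$ is ample, and $q=0$ by Kodaira vanishing on $\bP^1\times\bP^2$. The divisor $P$ is nef of square zero, hence not big. By Proposition \ref{reduction}, $\Omega_Y$ is not big.

For a fibration of genus $g$ over $B$ as in Section \ref{local}, one has $s_2(Y)=K_f^2-\delta_f+(2g-2)\deg K_B$. Therefore
$$s_2(Y)+h_k\ell=-2d(d-3).$$
Keeping $d$ fixed and letting $a$ grow proves Theorem \ref{sharp}(2).

Now let $B\to\bP^1$ be a double cover branched at four points over which the fibres of $X$ are smooth. Then $B$ is elliptic, and $X'=X\times_{\bP^1}B$ is a canonical surface with $2\ell$ singular points of type $A_k$. It is an ample divisor in $B\times\bP^2$, so $q=1$. The divisor $P$ of $X'$ is the pull-back of that of $X$, so it is nef of square zero. Hence the resolution $Y'$ of $X'$ satisfies $s_2(Y')+2\ell h_k=0$, and $\Omega_{Y'}$ is not big. This proves Theorem \ref{sharp}(1).

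\subsection{Irregularity two}
For $i=1,2$, let $C_i$ be a genus $2$ curve which is a double cover of an elliptic curve, with involution $\iota_i$. Let $\omega_i$ be a nonzero invariant $1$-form. Its zeros are the two fixed points of $\iota_i$. The quotient $X=(C_1\times C_2)/(\iota_1,\iota_2)$ is a canonical surface with four nodes, $q=2$, $c_1^2(Y)=4$ and $c_2(Y)=8$. So $s_2(Y)+\ell=0$.

The divisor of $\omega_1\wedge\omega_2$ on $Y$ is $R+E$, where $R$ is the sum of four disjoint elliptic curves $R_j$ with $R_j^2=-1$, coming from the fibres through the fixed points. Each $R_j$ meets two of the $E_i$, and each $E_i$ meets two of the $R_j$.

Near a fixed point, $\omega=\omega_1+\omega_2$ equals $d(x^2+y^2)$ in suitable coordinates. In the chart $s=x^2$, $t=y/x$ of $Y$ it becomes $d(s(1+t^2))$. So $\omega$ has two simple zeros on each $E_i$, away from $R$, and it has no other zero. Blow up these eight points, and let $E'$ be the strict transform of $E$. Its components have self-intersection $-4$. The exact sequence
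$$0\to S^{m-1}\Omega_Y\xrightarrow{\ \omega\ }S^m\Omega_Y\to\cO_Y(mK_Y)$$
has its last map vanishing to order $m$ at the eight points. Hence
$$h^0(S^m\Omega_Y)\le h^0(S^{m-1}\Omega_Y)+h^0(m(R+E')).$$
The divisor $2R+E'$ has degree zero on each of its components. So it is nef, nonzero and orthogonal to $R+E'$. Thus $R+E'$ is not big, and neither is $\Omega_Y$. This completes the proof of Theorem \ref{sharp}. \qed

\subsection{Proof of Theorem \ref{main}}
If $\lambda\le\lambda_q$, the implication follows from \eqref{compare} and Theorem \ref{crit}. If $\lambda>\lambda_q$, then either $q\le1$ and $c(\lambda)>\frac89=h_1$, or $q=2$ and $c(\lambda)>1$. For nodal surfaces \eqref{compare} is an equality. So the surfaces of Theorem \ref{sharp} with $k=1$, and with $\ell$ large if $q=0$, satisfy $s_2(Y)+\lambda s_2(\cX)>0$. Their cotangent bundle is not big. \qed

\begin{remark}
Theorem \ref{sharp} concerns $A_k$ singularities only. We do not know whether the contributions of the $D$ and $E$ singularities in \eqref{QS} are optimal. This has no effect on Theorem \ref{main}, where nodes are the extremal case.
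\end{remark}

\section{Applications}\label{appl}

\subsection{Ramified covers of abelian surfaces}
Theorem \ref{crit} gives an analogue of the results of \cite{RR} on cyclic covers of the plane.

\begin{cor}\label{covers}
Let $L$ be an ample line bundle on an abelian surface $A$, let $n\ge 2$, and let $D\in|nL|$ be a reduced curve whose only singularities are $\delta$ nodes. Let $X\to A$ be the associated cyclic cover of degree $n$. If $\delta>D^2/n$, then $\Omega_Y$ is big.
\end{cor}

\begin{proof}
The surface $X$ is canonical, with $\delta$ singularities $A_{n-1}$ and $q=2$. We have $c_1^2(Y)=\frac{(n-1)^2}nD^2$ and $c_2(Y)=(n-1)D^2$. Hence $s_2(Y)+\mu=(n-1)(\delta-D^2/n)$, and Theorem \ref{crit}(2) applies.
\end{proof}

\begin{example}\label{ex}
Let $(A,\Theta)$ be the Jacobian of a genus $2$ curve. Let $D$ be the union of $\Theta$, two general curves in $|2\Theta|$ and a general curve in $|4\Theta|$. Then $D^2=162$ and $\delta=56$, so the resolution of the triple cover branched along $D$ has big cotangent bundle. Here $s_2(Y)=-108$, and the left-hand side of \eqref{QS} is $-108+56\cdot\frac{67}{36}=-\frac{34}9<0$.
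\end{example}

\subsection{The canonical degree of curves}
For $c_1^2>c_2$, explicit degree bounds are due to Miyaoka \cite{Miy08}. We use Sabatino's logarithmic version of Miyaoka's inequality \cite[Theorem 1.1]{Sab}. Let $E$ be a simple normal crossing divisor on a smooth projective surface $Y$, with $K_Y+E$ $\bQ$-effective. Let $C\not\subset E$ be an irreducible curve, and $e_C$ the Euler number of the normalization of $C\setminus E$. Then for all $\alpha\in[0,1]$,
\begin{multline*}
\frac{\alpha^2}2\bigl(C^2+3(K_Y+E)\cdot C+3e_C\bigr)-\alpha\bigl(2(K_Y+E)\cdot C+3e_C\bigr)\\
+3e(Y\setminus E)-(K_Y+E)^2\ge0 .
\end{multline*}

\begin{proof}[Proof of Theorem \ref{curves}]
Write $K=K_Y$. The orbifold Bogomolov--Miyaoka--Yau inequality \cite{Miy84} gives $c_2(Y)-\mu\ge c_2(\cX)>0$, so $s_2(Y)+\mu<K^2$. The bound is therefore clear if $K\cdot C\le2K^2$, and we assume $K\cdot C>2K^2$.

We apply the inequality above to the exceptional divisor $E$. The coefficient of $e_C$ is nonpositive, so we may replace $e_C$ by its lower bound $2-2g-E\cdot C$. We have $K\cdot E=0$ and $e(Y\setminus E)=c_2(Y)-\mu+\frac12E^2$. The inequality becomes
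$$s_2(Y)+\mu\le\frac16(2K-E-\alpha C)^2+\frac{\alpha^2}2\,K\cdot C+\alpha\Bigl(1-\frac\alpha2\Bigr)(2g-2).$$
Take $\alpha=2K^2/(K\cdot C)$. Then $2K-E-\alpha C$ is orthogonal to $K$, so its square is nonpositive by the Hodge index theorem. We obtain
$$s_2(Y)+\mu\le\alpha\bigl(K^2+\max(2g-2,0)\bigr),$$
which is the stated bound.
\end{proof}

\end{document}
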